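\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\begin{document}
\title[Elementary separation for clique blowups]{An elementary proof of the optimal defective--chromatic separation for clique blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Norin and Steiner showed that the chromatic number of a graph is at most twice the $d$-defective chromatic number of its $(d+1)$-clique blowup. Lecomte proved that the factor two is optimal for each $d\ge2$, using Lov\'asz's theorem on Kneser graphs and, for general $d$, a list-colouring construction of Bohman and Holzman. We give a short proof that needs neither. A single construction realises defective parameter $q$ together with any chromatic number from $q$ to $2q-6$, for every $d\ge2$; the additive loss previously known for general $d$ was cubic in $d$. The key is a list-colouring obstruction whose lists lie in three overlapping triples. A count of triples then takes the place of topology.
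\end{abstract}

\subjclass[2020]{Primary 05C15; Secondary 05C76, 05D05}
\keywords{defective colouring, clique blowup, list colouring, intersecting family}
\maketitle

\section{Introduction}\label{sec:introduction}

A vertex colouring is $d$-defective if every colour class induces a subgraph of maximum degree at most $d$; Wood~\cite{wood} surveys such colourings. The blowup $G\boxtimes K_{d+1}$ has a clique on $d+1$ vertices, called a fibre, above each vertex of $G$, and all edges between the fibres of adjacent vertices. Let $q_d(G)$ be the least number of colours in a $d$-defective colouring of this blowup. Graphs are finite and simple, and $\omega$, $\chi_f$ and $\chi$ denote the clique, fractional chromatic and chromatic numbers. We put $[n]=\{1,\ldots,n\}$ and use $\sim$ for adjacency.

Colouring each fibre with a single colour shows that $q_d(G)\le\chi(G)$, and Guo, Kang and Zwaneveld~\cite{guo} conjectured equality. Norin and Steiner~\cite{norin} found counterexamples for all $d\ge2$, proved that
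\begin{equation}\label{eq:universal}
\chi(G)\le 2q_d(G),
\end{equation}
and asked for the best constant. Lecomte~\cite[Theorem~1.2]{lecomte} showed that it is two for each $d\ge2$. More precisely, he constructed graphs with $\omega=\chi_f=q_d=q$ and $\chi=m$ whenever $q\ge2b_d$ and $q\le m\le2q-2b_d+2$, where $b_d=4$ for $d\equiv2\pmod3$ and $b_d\le2d^3+2d^2+d+3$ in general.

His proof starts from a list-colouring obstruction. For $d\equiv2\pmod3$ this comes from an encoding of independent transversals, and for other $d$ it is quoted from Bohman and Holzman~\cite{bohman}. A transfer theorem then reduces the problem to the chromatic number of Kneser graphs, which Lov\'asz~\cite{lovasz} determined using the Borsuk--Ulam theorem.

We prove Lecomte's theorem by one elementary construction, and obtain it with $b_d=4$ for every defect.

\begin{theorem}[Sharp separation with a uniform constant]\label{thm:sharp}
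For all integers $d\ge2$, $q\ge7$ and $q\le m\le2q-6$, some graph $G$ has
\[
\omega(G)=\chi_f(G)=q_d(G)=q,\qquad \chi(G)=m.
\]
Consequently, for each fixed $d\ge2$, the ratio $\chi(G)/q_d(G)$ takes every rational value in $[1,2)$, and its supremum over nonempty graphs is two.
\end{theorem}

The existence of these graphs is proved from first principles. The only external result in the proof is Haxell's transversal theorem, which gives the known upper bound~\eqref{eq:universal}.

We keep the anchor clique of~\cite{norin}, and from~\cite{lecomte} we take weighted lists, the use of many relabelled copies of one obstruction, and the interpolation by vertex deletion. The change is to work with individual lists. In~\cite{lecomte}, two copies are joined when their whole palettes are disjoint, and these palettes have at least four colours. Here two vertices are joined as soon as their lists are disjoint, and our lists have at most three colours, whatever the value of $d$. Only intersecting families of triples then arise, and these are small enough to be counted.

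Section~\ref{sec:obstruction} builds the obstruction from six copies of a tree. Section~\ref{sec:separation} carries out the count and proves Theorem~\ref{thm:sharp}. Section~\ref{sec:gap}, which the proof does not use, records two variations and what remains open.

\section{A five-colour obstruction}\label{sec:obstruction}
\subsection{Weights and lists}

Fix $d\ge2$ and put $D=d+1$. As in~\cite{lecomte}, we describe a colouring of $G\boxtimes K_D$ by the number $w_a(v)$ of vertices of colour $a$ in the fibre above $v$. These weights are nonnegative integers with $\sum_a w_a(v)=D$. The \emph{list} of $v$ is $L(v)=\{a:w_a(v)>0\}$. The colouring is $d$-defective exactly when
\begin{equation}\label{eq:admissible}
w_a(v)+\sum_{u\sim v}w_a(u)\le D\qquad\text{for all $v$ and all }a\in L(v),
\end{equation}
and we then call the weighting \emph{admissible}. Admissibility is preserved by deleting vertices and by joining two vertices with disjoint lists. An \emph{$L$-colouring} is a proper colouring of $G$ in which every vertex takes a colour from its list.

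Each class of a $d$-defective colouring splits greedily into $D$ independent sets. So $G\boxtimes K_D$ has a proper colouring with $Dq_d(G)$ colours, which is a $D$-fold colouring of $G$. This gives the known inequalities
\begin{equation}\label{eq:chain}
\omega(G)\le\chi_f(G)\le q_d(G).
\end{equation}

\subsection{A tree that forces a colour}

The \emph{comb} is the tree formed by the path $x_0y_1z_1x_1\cdots y_dz_dx_d$ and a pendant path $x_ir_it_i$ for each $0\le i\le d$. Its $d+1$ leaves $t_i$ are the \emph{tips}. Figure~\ref{fig:comb} gives its weights. Label the edges
\[
x_{i-1}y_i,\quad y_iz_i,\quad z_ix_i,\quad x_ir_i,\quad r_it_i
\qquad\text{by}\qquad 2,\ 1,\ 3,\ 4,\ 5,
\]
respectively. Edges with a common end have different labels.

\begin{figure}[htbp]
\centering
\begin{minipage}[c]{0.42\textwidth}
\centering\small
\begin{tabular}{cccccc}
\toprule
 & $w_1$ & $w_2$ & $w_3$ & $w_4$ & $w_5$\\
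\midrule
$x_i$ & $0$ & $d-i$ & $i$ & $1$ & $0$\\
$y_i$ & $D-i$ & $i$ & $0$ & $0$ & $0$\\
$z_i$ & $i$ & $0$ & $D-i$ & $0$ & $0$\\
$r_i$ & $0$ & $0$ & $0$ & $d$ & $1$\\
$t_i$ & $0$ & $0$ & $1$ & $0$ & $d$\\
\bottomrule
\end{tabular}
\end{minipage}\hfill
\begin{minipage}[c]{0.55\textwidth}
\centering
\begin{tikzpicture}[x=1.2cm,y=1.15cm,font=\small,
  vertex/.style={circle,draw,inner sep=0pt,minimum size=6mm}]
\foreach \i in {0,1,2}{
  \node[vertex] (x\i) at (3*\i,0) {$x_{\i}$};
  \node[vertex] (r\i) at (3*\i,-1) {$r_{\i}$};
  \node[vertex,fill=black!12] (t\i) at (3*\i,-2) {$t_{\i}$};
  \draw (x\i)--node[right]{$4$}(r\i);
  \draw (r\i)--node[right]{$5$}(t\i);
}
\foreach \i/\j in {1/0,2/1}{
  \node[vertex] (y\i) at (3*\i-2,0) {$y_{\i}$};
  \node[vertex] (z\i) at (3*\i-1,0) {$z_{\i}$};
  \draw (x\j)--node[above]{$2$}(y\i);
  \draw (y\i)--node[above]{$1$}(z\i);
  \draw (z\i)--node[above]{$3$}(x\i);
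}
\end{tikzpicture}
\end{minipage}
\caption{The weights on the comb for general $d$, and the edge-labelled comb for $d=2$ with its tips shaded.}
\label{fig:comb}
\end{figure}

\begin{lemma}\label{lem:comb}
The weighting of the comb is admissible, and every $L$-colouring gives colour $3$ to some tip.
\end{lemma}

\begin{proof}
The label of an edge is the only colour common to the lists of its ends, and their two weights on this colour add up to $D$. As the labels at each vertex are distinct, \eqref{eq:admissible} follows.

The list of a vertex consists of the labels of its incident edges, together with $3$ if the vertex is a tip. Suppose that an $L$-colouring gives no tip colour $3$, and send each vertex to the incident edge labelled by its colour. This map is injective because the colouring is proper. But a tree has more vertices than edges.
\end{proof}

\subsection{Joining six combs}

The comb does the job of the cliques in the Bohman--Holzman construction, with a number of colours independent of $d$. Its vertices with two-element lists pass on a forced colour, as in the paths of~\cite{lecomte}. We connect the tips by complete bipartite graphs, which is the standard way to exclude an independent transversal; see~\cite{szabo,haxellwdowinski}, and~\cite{cambie} for the bipartite setting.

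\begin{proposition}[The obstruction]\label{prop:obstruction}
There is an admissibly weighted graph $B$ with no $L$-colouring in which every list is contained in $\{1,2,3\}$, $\{2,3,4\}$ or $\{3,4,5\}$.
\end{proposition}

\begin{proof}
The \emph{mirror image} of a weighted graph is obtained by renaming each colour $a$ as $6-a$. The lists of the comb and of its mirror image lie in the three stated triples, and Lemma~\ref{lem:comb} holds for both. Their tips have lists $\{3,5\}$ and $\{1,3\}$, respectively. Every tip has weight one on colour $3$, and its neighbour in the tree has weight zero on it. Hence we may add edges between ordinary tips and mirror tips without violating~\eqref{eq:admissible}, provided that each tip receives at most $d$ new edges.

Take a comb and split its $d+1$ tips into sets $S_1,S_2$, each of size at most $d$. For $j=1,2$, take a new mirror comb, set aside one of its tips $p_j$, and join its other $d$ tips to all of $S_j$. Call the resulting graph $A$. In an $L$-colouring of $A$, colour $3$ appears in some $S_j$ by Lemma~\ref{lem:comb}. It is then absent from the $d$ tips joined to $S_j$, so $p_j$ has colour $3$ by the same lemma.

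Let $A'$ be a disjoint mirror image of $A$, with corresponding tips $p_1',p_2'$. Form $B$ from $A\cup A'$ by joining both of $p_1,p_2$ to both of $p_1',p_2'$. Since $d\ge2$, the weighting is admissible. An $L$-colouring of $B$ would give colour $3$ to some $p_j$ and to some $p_k'$, and these vertices are adjacent.
\end{proof}

\section{From uncovered triples to sharp separation}\label{sec:separation}
\subsection{Intersecting families of triples}

A family of sets is \emph{intersecting} if no two members are disjoint. It is a \emph{star} if some point belongs to all its members; this includes the empty family. We need only a weak form of the Hilton--Milner bound~\cite{hilton} for triples, which has a direct proof.

\begin{lemma}\label{lem:nonstar}
If an intersecting family $\mathcal F$ of triples on $n\ge8$ points is not a star, then $|\mathcal F|\le3(n-1)$.
\end{lemma}

\begin{proof}
Suppose first that some pair $\{a,b\}$ meets every member. At most $n-2$ members contain both points. Let $\mathcal A$ and $\mathcal B$ consist of the pairs outside $\{a,b\}$ that form a member with $a$ and with $b$, respectively. Both are nonempty, as $\mathcal F$ is not a star, and every pair in $\mathcal A$ meets every pair in $\mathcal B$. So each has size at most $2(n-3)$. If one of them contains two disjoint pairs, the other has size at most $4$. If neither does, each is a star or a triangle and has size at most $n-3$. In both cases $|\mathcal F|\le(n-2)+2(n-3)+4<3(n-1)$.

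Otherwise every pair is disjoint from some member, and so lies in at most $3$ members. Every point is also missed by some member, and so lies in at most $3\cdot3$ members. Fix distinct $S,T\in\mathcal F$ and put $k=|S\cap T|\in\{1,2\}$. Each member contains a point of $S\cap T$, or else a point from each of $S\setminus T$ and $T\setminus S$. Thus $|\mathcal F|\le9k+3(3-k)^2=21\le3(n-1)$.
\end{proof}

The next proof deletes stars and counts what is left. This method was applied to Kneser graphs of triples by Garey and Johnson~\cite{garey}; see also Aisenberg et al.~\cite{aisenberg}. The final averaging step is a small case of an argument of Frankl and F\"uredi~\cite{frankl}.

\begin{lemma}\label{lem:path}
Given $n-7$ intersecting families of triples on $n\ge7$ points, there are distinct points $a_1,\ldots,a_5$ such that none of
\[
\{a_1,a_2,a_3\},\qquad\{a_2,a_3,a_4\},\qquad\{a_3,a_4,a_5\}
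\]
belongs to any of the families.
\end{lemma}

\begin{proof}
Use induction on $n$, the case $n=7$ being trivial. If one family is a star, discard it, delete a point common to its members, and apply induction to the triples avoiding that point.

Otherwise, by Lemma~\ref{lem:nonstar}, the set $\mathcal U$ of triples in none of the families satisfies
\begin{equation}\label{eq:count}
|\mathcal U|\ge\binom n3-3(n-1)(n-7)
=\frac23\binom n2+\frac{n-1}{6}\bigl((n-11)^2+5\bigr)>\frac23\binom n2 .
\end{equation}
For a pair $P$, let $\deg P$ count the members of $\mathcal U$ containing $P$. Then
\[
\sum_{T\in\mathcal U}\ \sum_{P\in\binom T2}\frac1{\deg P}\le\binom n2<\frac32|\mathcal U|,
\]
so the inner sum is less than $3/2$ for some $T\in\mathcal U$. One pair in this $T$ has degree at least $3$, and another has degree at least $2$. Write $T=\{a_2,a_3,a_4\}$ with $\deg\{a_2,a_3\}\ge2$ and $\deg\{a_3,a_4\}\ge3$. Choose $a_1\ne a_4$ with $\{a_1,a_2,a_3\}\in\mathcal U$, and then $a_5\notin\{a_1,a_2\}$ with $\{a_3,a_4,a_5\}\in\mathcal U$.
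\end{proof}

\subsection{The construction}

Let $B$ be the graph of Proposition~\ref{prop:obstruction}. Define a graph $G_q$, weighted on the palette $[q]$, in three steps.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For each $a\in[q]$, take an \emph{anchor} $v_a$ with weight $D$ on colour $a$.
\item For each injection $\varphi:[5]\to[q]$, take a disjoint copy $B_\varphi$ of $B$, with each colour $i$ renamed as $\varphi(i)$.
\item Join every two vertices whose lists are disjoint.
\end{enumerate}
The weighting is admissible, and the anchors form a clique.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose that $G_q$ has a proper colouring from a palette of $2q-7$ colours. We may assume that $v_a$ has colour $a$ for each $a\in[q]$. Call the other $q-7$ colours \emph{extra}. A vertex $u$ is adjacent to every $v_a$ with $a\notin L(u)$, so its colour is either extra or in $L(u)$.

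For each extra colour $e$, let $\mathcal F_e$ be the family of triples in $[q]$ that contain the list of some vertex coloured $e$. This family is intersecting by~(iii). Take $a_1,\ldots,a_5$ from Lemma~\ref{lem:path} and put $\varphi(i)=a_i$. Every list in $B_\varphi$ lies in a triple belonging to no $\mathcal F_e$, so no vertex of $B_\varphi$ has an extra colour. Thus $B_\varphi$ is $L$-coloured, contrary to Proposition~\ref{prop:obstruction}. Hence $\chi(G_q)\ge2q-6$.

Now remove the non-anchor vertices one by one. Each removal lowers the chromatic number by at most one, and the last graph is $K_q$, so some graph $G$ in the sequence has $\chi(G)=m$. It contains the anchor clique and is admissibly weighted on $[q]$. By~\eqref{eq:chain},
\[
q\le\omega(G)\le\chi_f(G)\le q_d(G)\le q.
\]
Any rational number in $[1,2)$ can be written as $m/q$ with $q\ge7$ and $q\le m\le2q-6$, by multiplying its numerator and denominator by seven.

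The supremum is therefore two by~\eqref{eq:universal}, whose proof we recall from~\cite{norin}. Haxell's theorem~\cite{haxell} states that if the vertices of a graph of maximum degree at most $d$ are partitioned into parts of size at least $2d$, then some independent set meets every part. For any graph $G$, take an optimal $d$-defective colouring of $G\boxtimes K_D$ and keep only the monochromatic edges. Apply the theorem to two disjoint copies of this graph, with the two copies of each fibre forming one part. Give each vertex of $G$ the colour of a selected vertex in its part, paired with the index of the copy containing it. This is a proper colouring with at most $2q_d(G)$ colours.
\end{proof}

\section{The remaining gap}\label{sec:gap}

One more colour can be gained by quoting the exact Hilton--Milner theorem~\cite{hilton}: an intersecting family of triples on $n\ge7$ points that is not a star has at most $3n-8$ members. Lemma~\ref{lem:path} then holds for $n-6$ families on $n\ge6$ points, with~\eqref{eq:count} replaced by
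\[
|\mathcal U|\ge\binom n3-(n-6)(3n-8)=\frac23\binom n2+\frac{(n-3)(n-10)^2+12}{6}.
\]
So Theorem~\ref{thm:sharp} extends to $q\ge6$ and $q\le m\le2q-5$.

The comb also gives a separation with four colours. Delete the vertices $t_i$, rename colour $5$ as $1$, and regard the $r_i$ as the tips. The proof of Lemma~\ref{lem:comb} now forces colour $1$ on a tip. Join six such trees as in Proposition~\ref{prop:obstruction}, with the exchange of colours $3$ and $4$ as the mirror. The two kinds of tips have lists $\{1,4\}$ and $\{1,3\}$, so we obtain an admissible weighting on $[4]$ with no $L$-colouring. Adding four anchors by steps (i) and (iii) gives a graph with $q_d=4<\chi$ for every $d\ge2$. For $d\equiv2\pmod3$, Lecomte~\cite[Theorem~1.1]{lecomte} has a smaller example, on $29$ vertices.

For all $d\ge2$ and $q\ge6$, the largest chromatic number of a graph with $q_d(G)=q$ thus lies between $2q-5$ and $2q$. Our argument does not determine it, and in particular leaves open Lecomte's question~\cite[Question~4.1]{lecomte} of whether $\chi(G)=2q_d(G)$ can occur.

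\begin{thebibliography}{99}

\bibitem{aisenberg}
J.~Aisenberg, M.~L.~Bonet, S.~Buss, A.~Cr\u{a}ciun and G.~Istrate,
\emph{Short proofs of the Kneser--Lov\'asz coloring principle}, arXiv:1505.05531.

\bibitem{bohman}
T.~Bohman and R.~Holzman,
\emph{On a list coloring conjecture of Reed}, J. Graph Theory \textbf{41} (2002), 106--109.

\bibitem{cambie}
S.~Cambie, P.~Haxell, R.~J.~Kang and R.~Wdowinski,
\emph{A precise condition for independent transversals in bipartite covers}, arXiv:2308.14778.

\bibitem{frankl}
P.~Frankl and Z.~F\"uredi,
\emph{Exact solution of some Tur\'an-type problems}, J. Combin. Theory Ser. A \textbf{45} (1987), 226--262.

\bibitem{garey}
M.~R.~Garey and D.~S.~Johnson,
\emph{The complexity of near-optimal graph coloring}, J. ACM \textbf{23} (1976), 43--49.

\bibitem{guo}
K.~Guo, R.~J.~Kang and G.~Zwaneveld,
\emph{Spectral approaches for $d$-improper chromatic number}, arXiv:2411.06941.

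\bibitem{haxell}
P.~E.~Haxell,
\emph{A note on vertex list colouring}, Combin. Probab. Comput. \textbf{10} (2001), 345--347.

\bibitem{haxellwdowinski}
P.~Haxell and R.~Wdowinski,
\emph{Constructing graphs with no independent transversals}, arXiv:2309.12150.

\bibitem{hilton}
A.~J.~W.~Hilton and E.~C.~Milner,
\emph{Some intersection theorems for systems of finite sets}, Quart. J. Math. Oxford Ser. (2) \textbf{18} (1967), 369--384.

\bibitem{lecomte}
G.~Lecomte,
\emph{Optimal defective--chromatic separation for clique blowups}, arXiv:2609.17557.

\bibitem{lovasz}
L.~Lov\'asz,
\emph{Kneser's conjecture, chromatic number, and homotopy}, J. Combin. Theory Ser. A \textbf{25} (1978), 319--324.

\bibitem{norin}
S.~Norin and R.~Steiner,
\emph{Defective coloring of blowups}, Electron. J. Combin. \textbf{33}(1) (2026), \#P1.17.

\bibitem{szabo}
T.~Szab\'o and G.~Tardos,
\emph{Extremal problems for transversals in graphs with bounded degree}, Combinatorica \textbf{26} (2006), 333--351.

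\bibitem{wood}
D.~R.~Wood,
\emph{Defective and clustered graph colouring}, Electron. J. Combin. (2018), Dynamic Survey DS23.

\end{thebibliography}
\end{document}
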